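\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\MHM}{\mathrm{MHM}_+}
\newcommand{\pos}[1]{\langle #1^{n-1}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic total Betti numbers of divisors]{Asymptotic total Betti numbers of divisors: the volume and the second term}
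\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the largest total Betti number $B(mL)$ of a divisor in $|mL|$, where $L$ is a line bundle on an $n$-dimensional complex projective variety $X$. We prove that $B(mL)=\vol(L)m^n+O(m^{n-1})$ with no assumption on $X$ or $L$. This answers two questions of Ancona and Cao. When $X$ is normal, $n\geq2$ and $L$ is big, we find the next term for rational coefficients: it is $K_X\cdot\pos L\,m^{n-1}$, with optimal error $O(m^{n-2})$. No Zariski decomposition is assumed. On normal varieties we also find the leading term of $B(mL)$ in every positive Iitaka dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large the homology of a divisor in a high multiple of a line bundle can be. Varieties are reduced, irreducible and defined over $\mathbb C$. We write $b_*$ for the sum of the Betti numbers with coefficients in a field $\F$, and $b_*^c$ for its version with compact supports. The field is arbitrary unless we specify it.

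\begin{defn}
For a line bundle $L$ on a projective variety $X$ of dimension $n\geq1$, set
$$B(L):=\sup_{Z\in|L|}b_*(Z),\qquad \beta(L):=\limsup_{m\to+\infty}\frac{B(mL)}{m^n},$$
with $B(L)=0$ if $|L|$ is empty.
\end{defn}

The invariant $\beta$ is due to Ancona and Cao \cite{AC}. For $X$ normal and $L$ big they proved that $\vol(L)\leq\beta(L)$, with equality if $L$ has a rational Zariski decomposition \cite[Theorems 1.4 and 1.5]{AC}. They asked whether equality always holds, and whether $\beta(L)>0$ characterizes big line bundles \cite[Remark 3.5]{AC}. Our first result answers both questions, with an estimate which is uniform in $L$. Fix a norm on $N^1(X)_\R$.

\begin{thm}\label{thm:volume}
Let $X$ be a projective variety of dimension $n\geq1$. There is a constant $C$ such that, for every line bundle $L$ on $X$ and every coefficient field,
$$|B(L)-\vol(L)|\leq C(1+\|L\|)^{n-1}.$$
In particular, $\beta(L)$ is a limit, it equals $\vol(L)$, and it is positive if and only if $L$ is big.
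\end{thm}

\noindent Our main result identifies the next term. For a big line bundle $L$ on a smooth variety, let $\pos L$ be the positive intersection product of \cite{BFJ}. It is the usual product $L^{n-1}$ if $L$ is nef. If $X$ is only normal, we compute $K_X\cdot\pos L$ on any resolution, using the canonical class of the resolution and the pull-back of $L$.

\begin{thm}\label{thm:second}
Let $X$ be a normal projective variety of dimension $n\geq2$ and let $L$ be a big line bundle on $X$. With rational coefficients,
$$B(mL)=\vol(L)\,m^n+\bigl(K_X\cdot\pos L\bigr)\,m^{n-1}+O(m^{n-2}).$$
The total Betti number of a general member of $|mL|$ has the same expansion.
\end{thm}

The error term is optimal, and in general there is no third coefficient (Remark \ref{rem:optimal}).

\medskip

\noindent We next consider line bundles which need not be big. Let $\kappa\geq1$ be the Iitaka dimension of $L$, and put $\vol_\kappa(L):=\limsup_m\kappa!\,h^0(X,mL)/m^\kappa$. Let $F_L$ be a general fibre of the morphism defined by $|pL|$ from $X\setminus\mathrm{Bs}|pL|$ to its image, where $p$ is large and $|pL|\neq\emptyset$.

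\begin{thm}\label{thm:iitaka}
Let $L$ be a line bundle of Iitaka dimension $\kappa\geq1$ on a normal projective variety. For the integers $m\geq 1$ such that $|mL|\neq\emptyset$,
$$B(mL)=b_*^c(F_L)\,\vol_\kappa(L)\,m^\kappa+O(m^{\kappa-1}).$$
\end{thm}

For $X=\mathbb P^n$, upper bounds with the right leading term were obtained by Maxim, P\u aunescu and Tib\u ar \cite{MPT} and by Wan and Zhang \cite{WZ}. For $L$ very ample, Pan, Zhang and Zhang \cite{PZZ} proved $B(mL)\leq3\vol(L)m^n+O(m^{n-1})$, and they removed the factor $3$ when $X$ is a local complete intersection. The results of \cite{WZ,PZZ} also hold over base fields of positive characteristic, which we do not treat.

\medskip

\noindent In Section \ref{sec:real} we deduce that the real invariant $\beta_\R$ of \cite{AC} also equals the volume, on every normal real projective variety with a smooth real point.

\subsubsection*{Why the canonical class?}
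If $X$ and $Z\in|mL|$ are smooth, adjunction gives $(-1)^n\chi(X\setminus Z)=(mL+K_X/n)^n+O(m^{n-2})$. Theorem \ref{thm:second} says that the same formula computes $B(mL)$ once the self-intersection is replaced by the volume.

For an arbitrary $Z$, the Euler characteristic is governed by the degree of the characteristic cycle of the $\mathcal D$-module $\cO_X(*Z)$. Counting sections, as Bernstein did on affine space \cite{Ber}, bounds this degree by a volume. Call the difference $\delta(Z)\geq0$. The Betti numbers next to the middle one can have order $m^{n-1}$, so they could affect the second term. The main step is to show, using the Hodge filtration, that they are at most $\eta\,\delta(Z)+O(m^{n-2})$ for any $\eta>0$. Singularities therefore cost more than they gain, up to the error term.

\section{Properties of volumes and Hodge modules}\label{sec:prelim}

In this section we collect the tools used later. Here $X$ is a smooth projective variety of dimension $n$, and $H$ is a very ample line bundle such that $T_X\otimes H$ is ample. We write $\cG(j)$ for the twist of a sheaf $\cG$ by $jH$. We denote by $X=X_0\supset X_1\supset\dots\supset X_n$ successive sections by members of $|H|$ which are general with respect to the objects at hand. Pull-backs of classes are often left implicit.

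Throughout the paper, in statements about $D=mL+D_0$, the line bundle $L$ is big, $L$ and $D_0$ are fixed, and $m\to+\infty$. Constants, written $C$ or $O(\cdot)$, never depend on $m$ or on the choice of a divisor in $|D|$.

\subsection{Volumes}
The volume satisfies \cite[Theorem 2.2.44]{Laz}
\begin{equation}\label{eq:lip}
|\vol(\alpha)-\vol(\alpha')|\leq C\max(\|\alpha\|,\|\alpha'\|)^{n-1}\|\alpha-\alpha'\|.
\end{equation}
On the big cone, $\vol^{1/n}$ is concave \cite[Theorem 11.4.9]{Laz}, and $\vol$ is $C^1$ with differential $n\pos\alpha$ \cite[Theorem A]{BFJ}. For $\alpha$ big and rational there is a sequence of Fujita approximations $\nu^*\alpha\sim_\Q\Pi+N$, with $\nu$ birational, $\Pi$ ample and $N$ effective, such that $\Pi^n\to\vol(\alpha)$ and $\nu_*\Pi^{n-1}\to\pos\alpha$ \cite[\S\S2--3]{BFJ}.

The following estimate is known; see \cite[\S3]{BFJ}, and \cite{CT} for the $C^{1,1}$ regularity of the volume.

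\begin{lemma}\label{lem:taylor}
For $D=mL+D_0$ and a fixed class $\gamma\in N^1(X)_\Q$,
$$\vol(D+\gamma)=\vol(D)+nm^{n-1}\pos L\cdot\gamma+O(m^{n-2}).$$
The same holds with $\pos D$ in place of $m^{n-1}\pos L$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $\vol(\alpha+\gamma)=\vol(\alpha)+n\pos\alpha\cdot\gamma+O(\|\gamma\|^2)$ for small rational $\gamma$, uniformly for rational $\alpha$ near $L$. The inequality $\leq$ follows from the concavity of $\vol^{1/n}$. For the other one, write $\gamma=A_1-A_2$ with $A_1,A_2$ ample of norm $O(\|\gamma\|)$. Siu's inequality \cite[Theorem 2.2.15]{Laz} gives
$$\vol(\alpha+\gamma)\geq(\Pi+A_1)^n-n(\Pi+A_1)^{n-1}A_2=\Pi^n+n\Pi^{n-1}\gamma+O(\|\gamma\|^2),$$
since the numbers $\Pi^iH^{n-i}$ are bounded in terms of $\|\alpha\|$. Now pass to the limit.
\end{proof}

Given a nonempty linear system, let $\mu:Y\to X$ be a log resolution of its base ideal which is an isomorphism outside the base locus. A general member $Z$ pulls back to the sum of a fixed divisor, with reduced support $E$, and a smooth divisor $S$ moving in a free system. The divisor $S+E$ is reduced with simple normal crossings. We call $S$ the \emph{mobile part}. The next lemma is a quantitative form of the proof of Fujita's theorem in \cite{DEL}.

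\begin{lemma}\label{lem:mobile}
There is an ample line bundle $G$ such that the mobile part of $|D|$ satisfies $S^n\geq\vol(D-G)$ whenever $D-G$ is big. Moreover, for $D=mL+D_0$ and a fixed nef rational class $A$,
$$(S+A)^n\geq\vol(D+A)-O(m^{n-2}).$$
\end{lemma}

\begin{proof}
Choose $G$ ample with $G-K_X-nH$ ample, and let $\mathcal J=\mathcal J(\|D-G\|)$ be the asymptotic multiplier ideal. Then $\cO_X(D)\otimes\mathcal J$ is globally generated \cite[Corollary 11.2.13]{Laz}. By subadditivity \cite[Corollary 11.2.4]{Laz}, the base ideals satisfy
$$\mathfrak b(|p(D-G)|)\subset\mathcal J(\|p(D-G)\|)\subset\mathcal J^p\subset\mathfrak b(|D|)^p .$$
Hence, for every Fujita approximation $\Pi+N$ of $D-G$, the fixed part of $|D|$ is at most $N$ on a common resolution. So $S-\Pi-G$ is $\Q$-effective. Since $S$ and $\Pi+G$ are nef,
$$(S+A)^n\geq(\Pi+G+A)^n\geq\Pi^n+n\Pi^{n-1}(G+A).$$
In the limit, the right side becomes $\vol(D-G)+n\pos{(D-G)}\cdot(G+A)$. This gives the first claim, and Lemma \ref{lem:taylor} gives the second.
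\end{proof}

\subsection{Hodge modules}
Let $\MHM(X)$ be the category of algebraic mixed Hodge modules whose underlying filtered left $\mathcal D$-module $P$ has $F_{-1}P=0$. It is stable under subquotients. The de Rham complex is filtered by
$$F_p\DR P=[F_pP\to\Omega^1_X\otimes F_{p+1}P\to\dots\to\omega_X\otimes F_{p+n}P],$$
placed in degrees $-n,\dots,0$. Put $h^q(P)=\dim\mathbb H^q(X,\DR P)$ and $\chi(P)=\sum(-1)^qh^q(P)$. For coherent sheaves, $h^q$ and $\chi$ keep their usual meaning. We use the following results of Saito \cite{Sa88,Sa90}; for (H4) see also \cite{MP}.

\begin{itemize}
\item[(H1)] The functors $F_k$ and $W_k$ are exact. The space $\mathbb H^q(X,F_p\DR P)$ injects into $\mathbb H^q(X,\DR P)$, and its image is the step $F^{-p}$ of the Hodge filtration. In particular, $\dim\mathbb H^q(X,\gr^F_p\DR P)\leq h^q(P)$.
\item[(H2)] We have $\mathbb H^q(X,\gr_p^F\DR P\otimes A)=0$ for $q>0$ and $A$ ample \cite[2.33]{Sa90}.
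\item[(H3)] Restriction to a smooth non-characteristic hypersurface gives a mixed Hodge module, with the restricted Hodge filtration and with weights lowered by one \cite[2.25]{Sa90}. The equation of the hypersurface is a nonzerodivisor on $\gr^FP$. We write $P_i$ for the restriction of $P$ to $X_i$.
\item[(H4)] For an effective divisor $Z$, the module $M_Z:=\cO_X(*Z)$ underlies the direct image of the constant Hodge module of $X\setminus Z$. Thus $h^q(M_Z)=b_{n+q}(X\setminus Z;\Q)$. It lies in $\MHM(X)$ and satisfies
$$F_kM_Z\subset\cO_X((k+1)Z),\qquad W_nM_Z=\cO_X,\qquad\gr^W_{n+1}M_Z=\IC_Z(-1).$$
If $Z$ is reduced with simple normal crossings, then $F_kM_Z=F_k\mathcal D_X\cdot\cO_X(Z)$.
\item[(H5)] The nearby cycle functor $\psi:\MHM(X\times\mathbb A^1)\to\MHM(X)$ along $t=0$ is exact. If $\mathcal P$ is pure of weight $w$, then $\gr^W_{w-1+l}\psi\mathcal P\simeq(\gr^W_{w-1-l}\psi\mathcal P)(-l)$. For the decreasing $V$-filtration, $F_k\psi\mathcal P=\bigoplus_{-1<a\leq0}F_k\gr_V^a\mathcal P$, and $t:F_kV^a\mathcal P\to F_kV^{a+1}\mathcal P$ is bijective for $a>-1$ \cite[\S\S3.2, 5.1]{Sa88}.
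\end{itemize}

We set $M_Z':=W_{n+1}M_Z$ and $M_Z'':=M_Z/M_Z'$. The next lemma is a form of the birational transformation rule for Hodge ideals \cite{MP}.

\begin{lemma}\label{lem:general}
Let $Z$ be a general member of a linear system, with $\mu,S,E$ as above. For $k\geq0$,
$$\mu_*\cO_Y(K_{Y/X}+E+(k+1)S)\subset F_kM_Z,\qquad\mu_*\cO_Y((k+1)S)\subset F_kM'_Z .$$
The first inclusion is an equality for $k=0$.
\end{lemma}

\begin{proof}
For $Q\in\MHM(Y)$, the definition of the filtered direct image gives a natural map $\mu_*(\omega_{Y/X}\otimes F_kQ)\to F_k\mathcal H^0\mu_+Q$. It is the identity where $\mu$ is an isomorphism, and it is bijective for $k=0$. For $Q=M_{S+E}$ we have $\mu_+Q=M_Z$ and $F_kQ\supset\cO_Y(E+(k+1)S)$, with equality for $k=0$. This proves the claims about $M_Z$.

For $Q=M_S$ we have $F_kQ=\cO_Y((k+1)S)$. Since $S$ is smooth, $Q$ has weights at most $n+1$. So does $\mathcal H^0\mu_+Q$, whose image in $M_Z$ therefore lies in $M'_Z$. We conclude using $K_{Y/X}\geq0$.
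\end{proof}

\section{The $\beta$-invariant is the volume}\label{sec:volume}

In this section we prove Theorem \ref{thm:volume}. We first compare Betti numbers with the degree of a characteristic cycle, and then compare this degree with a volume. Until Lemma \ref{lem:rough}, we keep the setting of Section \ref{sec:prelim}.

\subsection{Characteristic cycles}
Let $\overline T=\operatorname{Proj}\operatorname{Sym}(T_X\oplus\cO_X)$ be the projective completion of $T^*X$, and let $\xi=c_1(\cO(1))$. The class $\zeta:=\xi+H$ is ample. For $P\in\MHM(X)$, let $\Lambda(P)$ be the closure in $\overline T$ of its characteristic cycle. This is an effective $n$-cycle. For $A\in N^1(X)_\Q$ set
$$e(P;A):=(\xi+A)^n\cdot\Lambda(P),\qquad e_i(P):=\zeta^{n-i}H^i\cdot\Lambda(P)\geq0,\qquad e(P):=e_0(P),$$
with $e_i=0$ for $i>n$. These numbers are additive in exact sequences.

The graded module with $k$th piece $\bigoplus_{i\leq k}\gr_i^FP$ defines a coherent sheaf on $\overline T$ with cycle $\Lambda(P)$. Hence, for a line bundle $A$ and $k\to+\infty$,
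\begin{equation}\label{eq:hilbert}
\chi(F_kP\otimes A^{\otimes k})=e(P;A)\frac{k^n}{n!}+o(k^n).
\end{equation}
If $\xi+A$ is ample, the same holds for $h^0$ by Serre vanishing.

The image of $\zeta^{n-j}\Lambda(P)$ in $X$ is the class of an effective $\Q$-cycle of dimension $j$ and degree $e_j(P)$. The integral of a fixed smooth form over such a cycle is bounded by a multiple of its degree. Also, $C\zeta-H$ is ample for large $C$. So, for fixed $\gamma\in H^{2j}(X,\R)$ and with constants independent of $P$,
\begin{equation}\label{eq:monomial}
|\gamma\,\zeta^{n-j}\cdot\Lambda(P)|\leq Ce_j(P),\qquad e_{j+1}(P)\leq Ce_j(P).
\end{equation}
Kashiwara's index theorem and the formula for non-characteristic restriction \cite[Chapter IX]{KS} give
$$\chi(P_i)=\int_{\Lambda(P)}\frac{H^i\,c(\Omega_X^1)}{(1-H)^i(1-\xi)}.$$
Substituting $\xi=\zeta-H$ and using \eqref{eq:monomial}, we get
\begin{equation}\label{eq:index}
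\begin{gathered}
|\chi(P_i)|\leq Ce_i(P),\\
\chi(P)=e(P)+O(e_1(P))=e(P;K_X/n)+O(e_2(P)).
\end{gathered}
\end{equation}

We pass from Euler characteristics to Betti numbers by the method of Katz \cite{Katz}, in the perverse form used in \cite{WZ,PZZ}.

\begin{lemma}\label{lem:lefschetz}
We have $h^q(P)\leq Ce_{|q|}(P)$ for all $P\in\MHM(X)$. If $Z$ is an effective divisor and $\mathbb V$ is an $\F$-local system of rank $r$ on $X\setminus Z$, then
$$\dim H_c^{n+q}(X\setminus Z,\mathbb V)\leq Cr\,e_{|q|}(M_Z).$$
\end{lemma}

\begin{proof}
Let $Q$ be a perverse sheaf on $X$ over any field, and let $Q_i=Q|_{X_i}[-i]$, which is perverse. Artin vanishing on $X\setminus X_1$ gives $h^q(Q)\leq h^{q+1}(Q_1)$ for $q<0$. By duality, $h^q(Q)\leq h^{q-1}(Q_1)$ for $q>0$. Hence $h^q(Q)\leq h^0(Q_{|q|})$ and
$$h^0(Q_i)\leq|\chi(Q_i)|+2\sum_{l>i}h^0(Q_l).$$
It follows that $h^q(Q)\leq C\sum_{i\geq|q|}|\chi(Q_i)|$. Apply this and \eqref{eq:index} to $\DR P$, and to the extension by zero of $\mathbb V[n]$. The latter is perverse because $Z$ is a divisor, and it satisfies $\chi(Q_i)=r\chi((M_Z)_i)$.
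\end{proof}

\subsection{Comparison with the volume}

\begin{proposition}\label{prop:bernstein}
Let $D$ be a line bundle, $d=1+\|D\|$ and $Z\in|D|$. Let $P\subset M_Z$ be a mixed Hodge submodule.
\begin{itemize}
\item[(i)] We have $e(P)\leq\vol(D+H)$ and $e_i(P)\leq Cd^{n-i}$.
\item[(ii)] For every line bundle $A$ there is $C_A$, independent of $D,Z,P$, such that $e(P;A)\leq\vol(D+A)+C_Ad^{n-2}$.
\item[(iii)] If $Z$ is general in a linear system with mobile part $S$, then $e(M'_Z)\geq(S+H)^n$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $F_kP\subset\cO_X((k+1)Z)$, every line bundle $A$ satisfies
\begin{equation}\label{eq:count}
\limsup_{k}\frac{n!}{k^n}h^0(F_kP\otimes A^{\otimes k})\leq\vol(D+A).
\end{equation}
Take $A=(1+t)H$ with $t\in\mathbb N$. By \eqref{eq:hilbert},
$$\sum_i\binom nit^ie_i(P)\leq\vol(D+(1+t)H)\leq C(d+t)^n.$$
The values $t=0$ and $t=\lceil d\rceil$ give (i).

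For (ii) we follow the proof of Siu's inequality. Write $A=A_1-A_2$, where $A_1$ is a positive multiple of $H$ and $A_2$ is very ample. Let $Q\in|A_2|$ be general, so that its equation is a nonzerodivisor on $\gr^FP$. Twisting a coherent sheaf by $-A_2$ does not increase $h^0$. Restricting $k$ times to $Q$ therefore gives
$$h^0(F_kP\otimes A^{\otimes k})\geq h^0(F_kP\otimes A_1^{\otimes k})-k\sum_{i\leq k}h^0\bigl((\gr_i^FP\otimes A_1^{\otimes k})|_Q\bigr).$$
As in \eqref{eq:hilbert}, the sum is $A_2(\xi+A_1)^{n-1}\Lambda(P)\,k^{n-1}/(n-1)!+o(k^{n-1})$. So \eqref{eq:count} yields
$$\vol(D+A)\geq\bigl((\xi+A_1)^n-nA_2(\xi+A_1)^{n-1}\bigr)\Lambda(P)=e(P;A)+O(e_2(P)),$$
and (ii) follows from (i).

Finally, Lemma \ref{lem:general} gives $h^0(F_kM'_Z(k))\geq h^0(Y,k(S+H))$. As $S+H$ is nef, this proves (iii).
\end{proof}

Combining (i) with \eqref{eq:index} and Lemma \ref{lem:lefschetz} gives the following.

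\begin{cor}\label{cor:local}
Let $Z\in|D|$ and $d=1+\|D\|$. Let $\mathbb V$ be a local system of rank $r$ on $X\setminus Z$. Then $\dim H^i_c(X\setminus Z,\mathbb V)=O(rd^{n-1})$ for $i\neq n$, and
$$\dim H^n_c(X\setminus Z,\mathbb V)=r\,e(M_Z)+O(rd^{n-1})=O(rd^n).$$
\end{cor}

We now allow singularities. We will repeatedly use that, for $T'$ closed in $T$, each of $b_*^c(T)$, $b_*^c(T')$ and $b_*^c(T\setminus T')$ is at most the sum of the other two.

\begin{lemma}\label{lem:rough}
Let $X$ be any projective variety. Let $g:T\to X$ be a morphism from an algebraic set, with image of dimension at most $k$, where $k\geq0$. Then $b_*^c(g^{-1}(Z))\leq C(1+\|L\|)^k$ for all line bundles $L$ and all $Z\in|L|$.
\end{lemma}

\begin{proof}
It suffices to bound $b_*^c(T\setminus g^{-1}(Z))$. Partition $g(T)$ into finitely many smooth affine varieties $U$ over which $g$ is a topological fibre bundle. Points contribute $O(1)$. For each other stratum, choose a smooth projective compactification mapping to $X$. Its boundary is a divisor, since $U$ is affine. Then $U\setminus Z$ is empty, or it is the complement of an effective divisor of norm $O(1+\|L\|)$. Apply Corollary \ref{cor:local} to the local systems $R^jg_!\F$, and use the Leray spectral sequence.
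\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Put $d=1+\|L\|$. Let $\pi:Y\to X$ be a resolution, which is an isomorphism outside a nonempty closed set $\Sigma\subsetneq X$. Apply Lemma \ref{lem:rough} to $\Sigma$ and to $\pi^{-1}(\Sigma)$. For $Z\in|L|$ we obtain
\begin{equation}\label{eq:resolution}
b_*(Z)=b_*(\pi^{-1}(Z))+O(d^{\dim\Sigma}).
\end{equation}
By Corollary \ref{cor:local} on $Y$, we deduce $b_*(Z)=e(M_{\pi^*Z})+O(d^{n-1})$. Since $\vol(\pi^*L)=\vol(L)$, Proposition \ref{prop:bernstein}(i) and \eqref{eq:lip} give $B(L)\leq\vol(L)+O(d^{n-1})$.

For the lower bound, fix an effective Cartier divisor $R$ on $X$ whose ideal annihilates the torsion sheaf $\pi_*\cO_Y/\cO_X$. Put $D=\pi^*(L-R)$. For every $Z'\in|D|$ there is then $Z\in|L|$ with $\pi^*Z=Z'+\pi^*R$. Let $G$ be given by Lemma \ref{lem:mobile} on $Y$. If $D-G$ is not big, then $\vol(L)=O(d^{n-1})$ by \eqref{eq:lip}, and there is nothing to prove. Otherwise, take $Z'$ general. Proposition \ref{prop:bernstein}(iii) gives
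$$e(M_{\pi^*Z})\geq e(M_{Z'})\geq S^n\geq\vol(D-G)=\vol(L)+O(d^{n-1}).$$
None of the constants depends on $\F$.
\end{proof}

\section{Control of the second term}\label{sec:second}

In this section we prove Theorem \ref{thm:second}. Until its proof, $X$ is smooth of dimension $n\geq2$, with the notation of Sections \ref{sec:prelim} and \ref{sec:volume}.

\begin{defn}
For $Z\in|D|$ and a mixed Hodge submodule $P\subset M_Z$, the \emph{deficiency} of $P$ is $\delta(P):=\vol(D+H)-e(P)\geq0$. We write $\delta(Z):=\delta(M_Z)$.
\end{defn}

For $D=mL+D_0$, Lemma \ref{lem:mobile} and Proposition \ref{prop:bernstein}(iii) give
\begin{equation}\label{eq:general}
\delta(Z)+e(M_Z'')=\delta(M'_Z)=O(m^{n-2})\quad\text{for general }Z\in|D|.
\end{equation}

\begin{lemma}\label{lem:deficiency}
Fix $\eta>0$ and $A\in N^1(X)_\Q$. For $D=mL+D_0$, $Z\in|D|$ and $P\subset M_Z$,
\begin{align*}
|\vol(D+A)-e(P;A)-\delta(P)|&\leq\eta\,\delta(P)+O(m^{n-2}),\\
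|e_1(P)-m^{n-1}\pos L\cdot H|&\leq\eta\,\delta(P)+O(m^{n-2}).
\end{align*}
\end{lemma}

\begin{proof}
Consider the linear form $\ell(\gamma)=nm^{n-1}\pos L\cdot\gamma-n\zeta^{n-1}\gamma\cdot\Lambda(P)$. For fixed $\gamma$, Lemma \ref{lem:taylor} and the bound $e_2(P)=O(m^{n-2})$ give
$$\vol(D+H+\gamma)-e(P;H+\gamma)=\delta(P)+\ell(\gamma)+O(m^{n-2}).$$
Apply this to $\pm J\gamma$, where $J\geq1/\eta$ is fixed and $J\gamma$ is integral. By Proposition \ref{prop:bernstein}(ii), the left side is then at least $-O(m^{n-2})$. Thus $J|\ell(\gamma)|\leq\delta(P)+O(m^{n-2})$. Now take $\gamma=A-H$ and $\gamma=H$.
\end{proof}

\subsection{Uniform bounds for the Hodge filtration}
Part (i) of the next lemma follows the pattern of the vanishing theorems for Hodge ideals in \cite{MP}.

\begin{lemma}\label{lem:uniform}
Fix $k\geq0$ and a vector bundle $\mathcal E$ on $X$. There are constants $j_0$ and $C$ such that every $P\in\MHM(X)$ satisfies:
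\begin{itemize}
\item[(i)] $H^q(X,F_kP\otimes\mathcal E(j))=0$ for $q>0$ and $j\geq j_0$;
\item[(ii)] $h^q\bigl(X_i,(F_kP\otimes\mathcal E)|_{X_i}\bigr)\leq Ce_{q+i}(P)$ for all $q,i\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat $\gr_k^F$ in place of $F_k$. We prove both statements on every $X_i$, allowing an extra tensor factor $\Omega^a_{X_i}$. We use descending induction on $i$ and, for fixed $i$, induction on $k$. Put $\cG=\omega_{X_i}\otimes\gr_k^FP_i$.

The sheaf $\cG$ is the last term of a graded piece $\mathcal C$ of $\DR P_i$. Therefore
$$h^q(\cG(j))\leq\dim\mathbb H^q(X_i,\mathcal C(j))+\sum_{a\geq1}h^{q+a-1}\bigl(\Omega_{X_i}^{n-i-a}\otimes\gr^F_{k-a}P_i(j)\bigr).$$
By (H2) and induction, $h^q(\cG(j))=0$ for $q>0$ and $j$ larger than a constant. By (H1), \eqref{eq:index}, the proof of Lemma \ref{lem:lefschetz} and induction, $h^q(\cG)\leq Ce_{q+i}(P)$. The sequences
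$$0\to\cG(j-1)\to\cG(j)\to\cG(j)|_{X_{i+1}}\to0$$
and the statement on $X_{i+1}$ extend this bound to $\cG(j)$, for each fixed $j\in\Z$.

Any vector bundle $\mathcal E'$ on $X_i$ has a left resolution $\mathcal E_\bullet$ by finite sums of line bundles $\cO(j)$. Its syzygies are locally free, so it stays exact after tensoring with $\cG$. Thus
$$h^q(\cG\otimes\mathcal E')\leq\sum_{a=0}^nh^{q+a}(\cG\otimes\mathcal E_a),$$
and likewise after any twist. This proves both statements. The bundles we use vary algebraically with $X_i$. We may choose $\mathcal E_0,\dots,\mathcal E_n$ over the generic point of the parameter space and spread them out. So the constants are the same for all general $X_i$.
\end{proof}

Fix $c\geq1$ such that $H^q(X,F_kP(j))=0$ for all $P\in\MHM(X)$, $q>0$, $k\leq n$ and $j\geq c-1$. For $k\leq n$ set
\begin{align*}
a_k(P)&:=h^0(F_kP(c))=\chi(F_kP(c)),\\
r_k(P)&:=h^0(F_kP(c)|_{X_1})=\chi(F_kP(c))-\chi(F_kP(c-1)).
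\end{align*}
These functions are additive, and Lemma \ref{lem:uniform} gives
\begin{equation}\label{eq:ar}
0\leq a_k(P)\leq Ce(P),\qquad0\leq r_k(P)\leq Ce_1(P).
\end{equation}

We now compare two divisors through the pencil that they span. Degenerations of this kind are used for Betti numbers in \cite{MPT,WZ,PZZ}, and for Hodge ideals in \cite{MP2}.

\begin{lemma}\label{lem:pencil}
Let $Z_1,Z_2\in|D|$, and let $Z'$ be a general member of their span. There is a surjection $\Psi\to M_{Z_1}$ in $\MHM(X)$ such that each of $e_i,a_k,r_k$ takes the same value on $\Psi$ as on $M_{Z'}$. Moreover,
\begin{align}
a_k(M_{Z_2})&\leq a_k(M_{Z_1})+C\delta(Z_1),\label{eq:compare}\\
e(M''_{Z_1})&\leq e(M''_{Z'})+\delta(Z_1).\label{eq:weights}
\end{align}
\end{lemma}

\begin{proof}
We may assume $Z_1\neq Z_2$. Let $s_1,s_2$ be their equations, and let $\mathcal Z=\{s_1+ts_2=0\}\subset X\times\mathbb A^1$. Put $\mathcal M=M_{\mathcal Z}$ and $\Psi=\psi\mathcal M$. On $X\setminus Z_1$, the module $\Psi$ is the constant Hodge module, so adjunction gives a morphism $\Psi\to M_{Z_1}$.

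Surjectivity can be checked on perverse sheaves. Let $\iota$ be the inclusion of $X\times\{0\}$. The cokernel of the variation map from vanishing to nearby cycles is ${}^p\mathcal H^1\iota^!\mathcal M$. This equals $M_{Z_1}$, because $\iota^!$ commutes with the direct image from the complement of $\mathcal Z$. A morphism to $M_{Z_1}$ is determined by its restriction to $X\setminus Z_1$. So this quotient map is a nonzero multiple of our morphism, which is therefore surjective.

Let $\mathcal P$ be a subquotient of $\mathcal M$. By (H5), the coherent sheaf $F_kV^{>-1}\mathcal P$ is flat near $t=0$. Its fibre at $0$ has a finite filtration with associated graded $F_k\psi\mathcal P$. By (H3), it is also flat at all but finitely many other $t$, independently of $k$, with fibre $F_k\mathcal P|_{X\times\{t\}}$. For such $t$ we get
$$\chi(F_k\psi\mathcal P(j))=\chi(F_k\mathcal P|_{X\times\{t\}}(j))\quad\text{for all }k,j.$$
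These numbers determine $a_k$ and $r_k$, and also $e_i$ by \eqref{eq:hilbert}. This proves the first assertion.

The kernel $R$ of $\Psi\to M_{Z_1}$ satisfies $e(R)=\delta(Z_1)-\delta(Z')\leq\delta(Z_1)$. Exchanging $Z_1$ and $Z_2$ shows that $a_k(M_{Z_2})\leq a_k(M_{Z'})$. Since $a_k(M_{Z'})=a_k(M_{Z_1})+a_k(R)$, inequality \eqref{eq:compare} follows from \eqref{eq:ar}.

Finally, $\Psi$ is a successive extension of $\cO_X$, of $\Psi'=\psi\gr^W_{n+2}\mathcal M$ and of $\Psi''=\psi(\mathcal M/W_{n+2}\mathcal M)$. By the above, $e(\Psi'')=e(M''_{Z'})$. Since $W_nM_{Z_1}=\cO_X$, we have
$$e(\cO_X)+e(W_n\Psi')\leq e(W_n\Psi)\leq e(\cO_X)+e(R).$$
The weights of $\Psi'$ are symmetric about $n+1$ by (H5). So $e(\Psi'/W_{n+1}\Psi')=e(W_n\Psi')\leq e(R)$. Thus $e(M''_{Z_1})\leq e(\Psi/W_{n+1}\Psi)\leq e(R)+e(\Psi'')$, which gives \eqref{eq:weights}.
\end{proof}

\subsection{Hodge filtration and pole order}
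We next show that $F_nM'_Z$ contains most of the sections allowed by its pole order. For a coherent subsheaf $\cG$ of a line bundle $D$, put
$$\rho_\cG(j):=h^0(\cG(j))-h^0(\cG(j-1)),\qquad\rho(D):=h^0(D)-h^0(D-H).$$
A general $X_1$ contains no associated point of $\cO_X(D)/\cG$. So $\rho_\cG(j)$ is the rank of the restriction map $H^0(X,\cG(j))\to H^0(X_1,D+jH)$. Consequently,
\begin{equation}\label{eq:monotone}
\rho_\cG(j-1)\leq\rho_\cG(j)\leq\rho(D+jH).
\end{equation}
If $\cG=F_kP$ with $P\subset M_Z$ and $k\leq n$, then $\rho_\cG(c)=r_k(P)$. If $Z\in|D|$ is general, then $\cG=F_0M_Z$ contains all global sections of $D$, by Lemma \ref{lem:general}. In that case $\rho_\cG(0)=\rho(D)$, and \eqref{eq:monotone} gives
\begin{equation}\label{eq:allsections}
r_0(M_Z)\geq\rho(D),\qquad a_0(M_Z)\geq h^0(D)+c\rho(D).
\end{equation}

\begin{lemma}\label{lem:rho}
For $D=mL+D_0$ and fixed $j\in\Z$, we have $\rho(D+jH)=\rho(D)+O(m^{n-2})$.
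\end{lemma}

\begin{proof}
As $D_0$ is arbitrary, it suffices by \eqref{eq:monotone} to prove $\rho(D+H)\leq\rho(D)+O(m^{n-2})$. Take $Z\in|D-cH|$ and $Z_2\in|D+H|$ general, and choose $Z_1\in|D+H|$ with $Z_1\geq Z$. Let $Z'$ and $\Psi$ be as in Lemma \ref{lem:pencil}. Then $M_Z$ is a subquotient of $\Psi$. By \eqref{eq:allsections}, Lemma \ref{lem:pencil} for both $Z_1$ and $Z_2$, and \eqref{eq:ar},
$$\rho(D+H)\leq r_0(M_{Z_2})\leq r_0(M_{Z'})\leq r_0(M_Z)+C\bigl(e_1(M_{Z'})-e_1(M_Z)\bigr).$$
Here $r_0(M_Z)\leq\rho(D)$, because $F_0M_Z(c)\subset\cO_X(D)$. Both $Z$ and $Z'$ are general in their linear systems. So \eqref{eq:general} and Lemma \ref{lem:deficiency} show that the last term is $O(m^{n-2})$.
\end{proof}

\begin{lemma}\label{lem:loss}
Every $Z\in|mL|$ satisfies $e(M_Z'')\leq\delta(Z)+O(m^{n-2})$ and
$$h^0((n+1)mL+cH)-a_n(M'_Z)\leq C\delta(Z)+O(m^{n-2}).$$
\end{lemma}

\begin{proof}
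Let $Z_0\in|mL|$ be general, with data $\mu,S,E$. The first claim follows from \eqref{eq:weights}, for the pencil spanned by $Z$ and $Z_0$, together with \eqref{eq:general}.

Put $D=(n+1)mL$. Let $Z_2$ be general in $|D|$. Let $Z_1$ be general in the subsystem spanned by the products of $n+1$ sections of $mL$. This subsystem is resolved by the same $\mu$, has the same $E$, and has mobile part linearly equivalent to $(n+1)S$. Proposition \ref{prop:bernstein}(iii) and Lemma \ref{lem:mobile}, applied to $mL$ with $A=H/(n+1)$, give $\delta(Z_1)=O(m^{n-2})$. Lemma \ref{lem:general} gives
$$a_0(M_{Z_1})=h^0\bigl(Y,K_{Y/X}+E+(n+1)S+cH\bigr)\leq a_n(M_{Z_0}).$$
Now use \eqref{eq:allsections} with Lemma \ref{lem:rho}, and then use \eqref{eq:compare} in $|D|$ and in $|mL|$:
\begin{align*}
h^0(D+cH)&\leq a_0(M_{Z_2})+O(m^{n-2})\leq a_0(M_{Z_1})+O(m^{n-2})\\
&\leq a_n(M_{Z_0})+O(m^{n-2})\leq a_n(M_Z)+C\delta(Z)+O(m^{n-2}).
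\end{align*}
Finally, $a_n(M_Z)\leq a_n(M'_Z)+Ce(M''_Z)$ by \eqref{eq:ar}, and the first claim applies.
\end{proof}

\subsection{Betti numbers next to the middle degree}

\begin{proposition}\label{prop:defect}
Fix $\eta>0$. Every $Z\in|mL|$ satisfies
$$b_{n-1}(X\setminus Z;\Q)+b_{n+1}(X\setminus Z;\Q)\leq\eta\,\delta(Z)+O(m^{n-2}).$$
\end{proposition}

\begin{proof}
Call a nonnegative function of $(m,Z)$ \emph{negligible} if, for every $\eta>0$, it is at most $\eta\,\delta(Z)+O(m^{n-2})$, where the constant may depend on $\eta$. Put $D=(n+1)mL$ and $\cG=F_nM'_Z\subset\cO_X(D)$.

We first show that $h^1(\cG(j))$ is negligible for each fixed $j$. The sum
$$\lambda:=\sum_{i\leq c}\bigl(\rho(D+iH)-\rho_\cG(i)\bigr)=h^0(D+cH)-h^0(\cG(c))$$
has nonnegative terms, and $\lambda\leq C\delta(Z)+O(m^{n-2})$ by Lemma \ref{lem:loss}. Fix $j\leq c$ and $J\geq1$, and keep only the terms with $j-J<i\leq j$. By \eqref{eq:monotone} and Lemma \ref{lem:rho},
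$$\rho_\cG(j)\geq\rho(D)-\lambda/J-O(m^{n-2}).$$
On the other hand,
$$h^0(\cG(j)|_{X_1})\leq h^0(\cG(c)|_{X_1})=\rho_\cG(c)\leq\rho(D)+O(m^{n-2}).$$
The restriction sequence therefore gives
$$h^1(\cG(j-1))-h^1(\cG(j))\leq h^0(\cG(j)|_{X_1})-\rho_\cG(j)\leq\lambda/J+O(m^{n-2}).$$
Since $h^1(\cG(c))=0$ and $J$ is arbitrary, our claim follows by descending induction on $j$.

Choose an exact sequence of vector bundles $0\to\mathcal E\to\cO_X(j)^{\oplus N}\to\omega_X\to0$. Lemma \ref{lem:uniform} gives $h^2(\cG\otimes\mathcal E)\leq Ce_2(M'_Z)=O(m^{n-2})$. So $h^1(\omega_X\otimes\cG)$ is negligible.

The module $M'_Z$ is an extension of $\IC_Z(-1)$ by $\cO_X$. Its cohomology thus has only nonnegative Hodge types, and by (H1) it is computed by $F_0\DR M'_Z$. Using Lemma \ref{lem:uniform} again,
$$h^1(M'_Z)\leq\sum_{a\geq0}h^{1+a}(\Omega_X^{n-a}\otimes F_{n-a}M'_Z)=h^1(\omega_X\otimes\cG)+O(m^{n-2}).$$
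Hence $h^1(\IC_Z)\leq h^1(M'_Z)+b_*(X)$ is negligible. So is $h^{-1}(\IC_Z)$, by Poincar\'e duality for intersection cohomology. Thus $h^{\pm1}(M'_Z)$ are negligible.

It remains to treat $M''_Z$. Lemma \ref{lem:loss} gives $\delta(M'_Z)\leq2\delta(Z)+O(m^{n-2})$. So $e_1(M''_Z)=e_1(M_Z)-e_1(M'_Z)$ is negligible by Lemma \ref{lem:deficiency}. By Lemma \ref{lem:lefschetz}, so are $h^{\pm1}(M''_Z)$. Therefore $h^{\pm1}(M_Z)$ are negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
A resolution $\pi$ of the normal variety $X$ identifies $|mL|$ with $|m\pi^*L|$, and it is an isomorphism outside a subset of $X$ of codimension at least two. By \eqref{eq:resolution}, we may assume that $X$ is smooth. By Lemma \ref{lem:taylor},
$$v_m:=\vol(mL+K_X/n)=\vol(L)m^n+\bigl(K_X\cdot\pos L\bigr)m^{n-1}+O(m^{n-2}).$$
Let $Z\in|mL|$. By \eqref{eq:index} and Lemma \ref{lem:deficiency} with $\eta=1/2$,
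$$v_m-\tfrac32\delta(Z)-O(m^{n-2})\leq\chi(M_Z)\leq v_m-\tfrac12\delta(Z)+O(m^{n-2}).$$
By Poincar\'e duality on $X\setminus Z$ and Lemma \ref{lem:lefschetz},
$$b_*(Z)=b_*(X\setminus Z)+O(1)=\chi(M_Z)+2h^{-1}(M_Z)+2h^1(M_Z)+O(m^{n-2}).$$
Proposition \ref{prop:defect} with $\eta=1/4$ now gives $b_*(Z)\leq v_m+O(m^{n-2})$ for every $Z$. For general $Z$, \eqref{eq:general} gives $b_*(Z)\geq v_m-O(m^{n-2})$.
\end{proof}

\begin{remark}\label{rem:optimal}
A smooth hypersurface of degree $m$ in $\mathbb P^n$ has total Betti number $n+\bigl((m-1)^{n+1}+(-1)^{n+1}(m-1)\bigr)/m$. So the error in Theorem \ref{thm:second} cannot be replaced by $o(m^{n-2})$.

A third coefficient need not exist. On the second Hirzebruch surface, let $L$ be the sum of the negative section and a fibre. Then $\vol(L)=1/2$ and $K_X\cdot\langle L\rangle=-2$. The sequence $B(mL)-m^2/2+2m$ lies alternately in $\Z$ and in $\frac12+\Z$, so it has no limit.

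The lower bound in Theorem \ref{thm:second} holds over every coefficient field, by the universal coefficient theorem. We do not know whether the upper bound holds when $\F$ has positive characteristic.
\end{remark}

\section{Line bundles of arbitrary Iitaka dimension}\label{sec:iitaka}

In this section we prove Theorem \ref{thm:iitaka}, by applying Theorem \ref{thm:volume} on the base of the Iitaka fibration. Here $L$ is any line bundle on a projective variety $X$.

For a closed subset $T\subset X$ and a section $s$, let $T_s$ be the locus in $T$ where $s\neq0$. If $T$ is irreducible, let $R=\bigoplus R_m$ be the image of the section ring of $L$ in $\bigoplus H^0(T,mL)$. It is a graded domain, and we denote its transcendence degree by $\kappa(T)+1$. If $\kappa(T)=-1$, then $T_s$ is empty for every $s$ of positive degree.

Assume $\kappa(T)\geq0$. The quotients of elements of $R$ of equal degree form a subfield $\mathcal K\subset\mathbb C(T)$. It is finitely generated, of transcendence degree $\kappa(T)$. For large $p$ with $R_p\neq0$, it is the function field of the image of the morphism $\phi$ defined by $R_p$ outside its base locus.

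Choose finitely many nonzero homogeneous $\sigma_i\in R$ whose degrees generate the semigroup $\{m\geq1:R_m\neq0\}$. For each $m$ in this semigroup, choose a monomial $\tau_m\in R_m$ in the $\sigma_i$. Removing a suitable hypersurface section from the closure of the image of $\phi$, we get a smooth affine variety $U$ such that:
\begin{itemize}
\item over $U$, the map $\phi$ is flat, surjective, and a topological fibre bundle, with fibre $F$;
\item no $\sigma_i$ has a zero on $\phi^{-1}(U)$.
\end{itemize}
The second condition can be arranged because $\sigma_i^p/s_0^{\deg\sigma_i}\in\mathcal K$ for any nonzero $s_0\in R_p$. By construction, $\phi^{-1}(U)=T_\sigma$ for a nonzero homogeneous $\sigma\in R$.

For $0\neq s\in R_m$, the function $u=s/\tau_m\in\mathcal K$ is regular on $U$, by faithful flatness. We have $T_s\cap T_\sigma=\phi^{-1}(U_u)$, where $U_u=\{u\neq0\}$.

\begin{lemma}\label{lem:fibration}
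Uniformly in $0\neq s\in R_m$,
$$b_*^c(T_s)=b_*^c(F)\,b_*^c(U_u)+O(m^{\kappa(T)-1})=O(m^{\kappa(T)}).$$
\end{lemma}

\begin{proof}
We first prove this with $T_s\cap T_\sigma$ in place of $T_s$. It is clear if $U$ is a point. Otherwise, let $Y$ be a smooth projective compactification of $U$, and let $f:T'\to Y$ be the morphism induced by $\phi$ on a suitable resolution of $T$. Then $f^*\dv(u)\geq-\dv(\tau_m)$, and the coefficients of $\dv(\tau_m)$ are $O(m)$. So $u$ has poles of order $O(m)$ along $Y\setminus U$, and $U_u$ is the complement in $Y$ of an effective divisor of norm $O(m)$.

Apply Corollary \ref{cor:local} to the terms $H^i_c(U_u,R^j\phi_!\F)$ of the Leray spectral sequence. Those with $i\neq\kappa(T)$ have dimension $O(m^{\kappa(T)-1})$. The others have total dimension $b_*^c(F)b_*^c(U_u)+O(m^{\kappa(T)-1})=O(m^{\kappa(T)})$. This proves the estimate for $T_s\cap T_\sigma$.

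Every subvariety $V\subset T\setminus T_\sigma$ has $\kappa(V)<\kappa(T)$, since its ring is a quotient of $R$ by a nonzero prime ideal. By induction on the dimension, $b_*^c(V_s)=O(m^{\kappa(T)-1})$. The Mayer--Vietoris sequence for closed covers and noetherian induction extend this bound to every closed subset of $T\setminus T_\sigma$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iitaka}]
Take $T=X$, so that $F=F_L$. We descend $L$ to the base by a standard construction; compare \cite[\S2]{FM}. By flattening \cite{RG}, resolution of the base and normalization, there is an equidimensional morphism $f:X'\to Y$ inducing $\phi$. Here $X'$ is a normal modification of $X$, and $Y$ is smooth and projective with function field $\mathcal K$. As $X$ is normal, $mL$ has the same sections on $X$ and on $X'$.

For $0\neq s\in R_m$, let $\Delta(s)$ be the largest $\Q$-divisor on $Y$ with $f^*\Delta(s)\leq\dv(s)$. It exists because every component of the preimage of a prime divisor dominates that divisor. The $\Q$-divisor $\frac1m(\dv(s)-f^*\Delta(s))$ does not change if we raise $s$ to a power or multiply it by an element of $\mathcal K$. It is therefore independent of $s$ and $m$. Hence $\Delta(ss')=\Delta(s)+\Delta(s')$. Also $\Delta(s)\sim_\Q m\Delta$ for a fixed $\Q$-divisor $\Delta$.

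Put $D_m=\lfloor\Delta(\tau_m)\rfloor$. The divisors $\Delta(\tau_m)$ are supported on a fixed divisor, so $\|D_m-m\Delta\|=O(1)$. The map $s\mapsto u=s/\tau_m$ identifies $H^0(X,mL)$ with $H^0(Y,D_m)$. For sufficiently divisible $m_0$ we have $D_{m+lm_0}\sim D_m+lD_{m_0}$ and $D_{m_0}\sim_\Q m_0\Delta$. It follows that $\vol(\Delta)=\vol_\kappa(L)$.

We may take $U$ small enough to be an open subset of $Y$ disjoint from all the $D_m$. Then $U_u=U\setminus Z_u$, where $Z_u=\dv(u)+D_m$ runs through $|D_m|$. Lemma \ref{lem:rough}, applied to $Y\setminus U$, gives $b_*^c(U_u)=b_*(Z_u)+O(m^{\kappa-1})$. By Lemma \ref{lem:fibration},
$$B(mL)=b_*^c(F_L)\,B(D_m)+O(m^{\kappa-1}).$$
Finally, Theorem \ref{thm:volume} and \eqref{eq:lip} give $B(D_m)=\vol(\Delta)m^\kappa+O(m^{\kappa-1})$.
\end{proof}

\section{The $\beta_\R$-invariant}\label{sec:real}

In this section, $X$ and $L$ are defined over $\R$. Following \cite{AC}, set
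$$\beta_\R(L):=\limsup_{m\to+\infty}\frac1{m^n}\sup_Zb_*(Z(\R)),$$
where $Z$ runs through the real members of $|mL|$ and the coefficients are $\Q$ or $\Z/2$.

\begin{cor}
Every real $Z\in|mL|$ satisfies $b_*(Z(\R))\leq\vol(L)m^n+O(m^{n-1})$. If $X$ is normal and has a smooth real point, then $\beta_\R(L)=\vol(L)$.
\end{cor}

\begin{proof}
The universal coefficient theorem and the Smith--Thom inequality \cite{Thom} give
$$b_*(Z(\R);\Q)\leq b_*(Z(\R);\Z/2)\leq b_*(Z;\Z/2).$$
So the first claim follows from Theorem \ref{thm:volume} with $\F=\Z/2$. It implies the second when $L$ is not big. When $L$ is big, the reverse inequality $\beta_\R(L)\geq\vol(L)$ is \cite[Theorem 4.3]{AC}.
\end{proof}

\end{document}
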